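\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sa}{\mathsf a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Hua systems: the exact range of parameters]{Hua systems and Poisson transform on line bundles over bounded symmetric domains: the exact range of parameters}
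\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain of dimension $n$ and rank $r$, with Shilov boundary $S$. The Poisson transform $\cP_{s,\nu}$ sends hyperfunctions on $S$ to solutions of a Hua system on a homogeneous line bundle. For every $\Omega$ and all complex $s,\nu$ we prove that it is a bijection onto the solution space if and only if neither $sn/r$ nor $sn/r+\nu$ is a zero of a generalized Pochhammer symbol. For tube domains we also solve the Hua system, and characterize the image, at all the remaining parameters.
\end{abstract}
\maketitle

\section{Introduction}

Helgason's conjecture, proved in \cite{K+} and extended to line bundles in \cite{Sh1}, represents joint eigenfunctions on a symmetric space as Poisson integrals of hyperfunctions on the maximal boundary. On a bounded symmetric domain $\Omega=G/K$ one asks which eigenfunctions come from the Shilov boundary $S$. The question goes back to Hua \cite{Hua}. In the harmonic case it was answered by Johnson and Kor\'anyi \cite{JK} and Lassalle \cite{La} for tube domains, with a system of order two, and by Berline and Vergne \cite{BV} for the other domains, with a system of order three. Generic eigenvalues were treated by Shimeno \cite{Sh2} and by Koufany and Zhang \cite{KZ1}.

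For line bundles, Koufany and Zhang \cite[Theorems 5.2 and 8.1]{KZ2} showed that on tube domains and on domains of type one the Poisson transform $\cP_{s,\nu}$ is, for generic $s$, an isomorphism onto an eigenspace of a Hua operator. Related results are due to Boussejra \cite{Bo}, Kor\'anyi \cite{Ko} and Oshima and Shimeno \cite{OS}, and for non-tube domains to El Wassouli and Oukacha \cite{EO}. The proofs in \cite{Sh2,KZ1,KZ2,Bo,OS} pass through the maximal boundary. They inherit conditions on the parameters which belong to that boundary and not to $S$.

We find the exact condition. Let $n$, $r$ and $a$ be the dimension, the rank and the characteristic multiplicity of $\Omega$, and put
\[
\Lambda=\{\tfrac a2j-k:\ j=0,\dots,r-1,\ k=0,1,2,\dots\}.
\]
We prove (Theorem \ref{main}) that for every irreducible $\Omega$ and all $s,\nu\in\C$, injectivity of $\cP_{s,\nu}$ and surjectivity onto the solutions of the Hua system are each equivalent to
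\[
s\tfrac nr\notin\Lambda\quad\text{and}\quad s\tfrac nr+\nu\notin\Lambda .
\]
The system is that of \cite{KZ2} for tube domains and type one domains, and has order three otherwise. For tube domains we go on to the singular parameters (Theorem \ref{sing}). There every solution is a renormalized Poisson integral of a unique hyperfunction, and the image of $\cP_{s,\nu}$ is cut out by explicit further equations. On non-tube domains we show that the image at a singular parameter is a proper subspace, but we do not describe it.

The maximal boundary plays no part in the proof. The Taylor series of a solution defines a linear functional on polynomials. An algebraic argument shows that this functional vanishes on the ideal of $S$, and holomorphic continuation shows that it is a hyperfunction.

Sections 2 and 3 contain the preliminaries, and the results are stated in \S4. Necessity is proved in \S5. In \S6 sufficiency is reduced to an algebraic statement, which is established in \S\S7--10. The singular parameters are the subject of \S11.

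Several ideas are borrowed. The duality between solution spaces and left ideals is used in \cite{OS}. The continuation theorem of \S6 is due to Kr\"otz and Schlichtkrull \cite{KS} for groups with finite center; we adapt their method to cover complex $\nu$. The Casimir argument of \S7 is modelled on Kostant's for Cartan products, and \S10 uses the familiar device of tensoring with a finite-dimensional module. For tube domains the injectivity criterion can also be read off from the composition series found in \cite{Sa,Zh}. Chen and Liu \cite{CL} use the same expansion of the Poisson kernel to study boundary regularity, and obtain covariant equations for Poisson integrals at certain singular parameters.

\section{Bounded symmetric domains and Jordan triples}

We use the Jordan theoretic description of \cite{Lo} and \cite[\S2]{KZ2}. Thus $\Omega\subset V$ has multiplicities $a,b$ and genus $p=(r-1)a+b+2$, and we write
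\[
d=n/r=1+b+\tfrac a2(r-1).
\]
We have $\mathfrak g_\C=\mathfrak p^+\oplus\mathfrak k_\C\oplus\mathfrak p^-$ with $\mathfrak p^+=V$ and $\mathfrak p^-=\bar V$. For $x\in V$ and $y\in\bar V$ there are the quadratic operators $Q(x):\bar V\to V$ and $Q(y):V\to\bar V$, the operator $D(x,y)z=(Q(x+z)-Q(x)-Q(z))y$, and the bilinear pairing $\la x,y\ra=\frac1p\tr D(x,y)$. For an orthonormal basis $(v_i)$ of $V$ one has $\sum D(v_i,\bar v_i)=p\,\mathrm{Id}$.

Fix a frame $e_1,\dots,e_r$ and put $e=\sum e_j$. The Peirce decomposition for $e$ is $V=V_2\oplus V_1$, with $\dim V_2=r(p-d)$. The Shilov boundary $S=Ke$ has real dimension $2n-\dim V_2$, and $du$ is its invariant probability measure.

The polynomials on $V$ split into inequivalent irreducible $K$-modules $\cQ_\bm$, indexed by partitions $\bm=(m_1,\dots,m_r)$. Let $K_\bm$ be the Fischer reproducing kernel of $\cQ_\bm$, and let $h(x,y)$ be the generic norm. By \cite{FK},
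\begin{equation}\label{FK}
h(x,y)^{-\alpha}=\sum_\bm(\alpha)_\bm K_\bm(x,y),\qquad
(\alpha)_\bm=\prod_{j=1}^r\bigl(\alpha-\tfrac a2(j-1)\bigr)_{m_j},
\end{equation}
and $(d)_\bm K_\bm$ is the reproducing kernel of $\cQ_\bm$ in $L^2(S)$. By \cite{Up},
\begin{equation}\label{Up}
\cQ_\bm\cQ_{\bm'}\subset\bigoplus_{\bm''\supset\bm}\cQ_{\bm''}.
\end{equation}
The set $\Lambda$ consists of those $\alpha$ for which some $(\alpha)_\bm$ vanishes. By Stirling's formula, the nonzero values of $|(\alpha)_\bm/(d)_\bm|$ lie between two powers of $2+|\bm|$. This holds for each $\alpha$, and uniformly on compact subsets of $\C\setminus\Lambda$.

Let $R$ be the ring of polynomials in $(u,v)\in V\times\bar V$. It is the direct sum of the spaces $R_{\bm,\bm'}=\cQ_\bm\otimes\bar\cQ_{\bm'}$. Embed $S$ by $u\mapsto(u,\bar u)$, let $I\subset R$ be its ideal, and put $\C[S]=R/I$. \emph{The Cartan component of $R_{\bm,\bm'}$ does not vanish on $S$}: its highest weight vector is a product of two nonzero analytic functions on a connected manifold.

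\begin{lemma}\label{ideal}
The ideal $I$ is generated by $\la u,v\ra-r$ and the components of $Q(u)v-u$. Its zero set $Y$ is a smooth complexification of $S$.
\end{lemma}

\begin{proof}
Let $Y$ be the scheme defined by these elements of $I$, and let $(u,v)\in Y$. Using $K_\C$ we may assume that $u=e_1+\dots+e_j$. Then $Q(u)v=u$ says that the Peirce $2$-component of $v$ is $\bar u$, so $j=\la u,v\ra=r$. Thus $(u,v)=(e,\bar e+y)$ with $y\in\bar V_1$, and $\exp D(e,y)$ moves this point to $(e,\bar e)$. So $Y$ is a single $K_\C$-orbit.

At $(e,\bar e)$ the differential of $Q(u)v-u$ is $(x,y)\mapsto x_2+Q(e)y_2$, which has rank $\dim V_2$. Hence the Zariski tangent space has dimension at most $\dim_{\mathbb R}S$. Since $S\subset Y$ is totally real, $Y$ is smooth of that dimension and $S$ is Zariski dense in it.
\end{proof}

\section{Line bundles and the Poisson transform}

Let $s,\nu\in\C$. Throughout we put
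\[
\beta=sd,\qquad\alpha=\beta+\nu,\qquad c=\beta(\alpha-d).
\]
Sections of the line bundle $E_\nu$ are functions on $\Omega$, on which the universal cover $\tilde G$ acts from the right by $F_g=J_g^{\nu/p}\,F\circ g$. Here $J_g$ is the complex Jacobian. Put
\[
P(z;u,v)=h(z,\bar z)^\beta h(z,v)^{-\alpha}h(u,\bar z)^{-\beta}.
\]
The Poisson transform of a hyperfunction $f\in\cB(S)$ is
\[
\cP_{s,\nu}f(z)=\int_SP(z;u,\bar u)f(u)\,du .
\]
It extends holomorphically in $(z,\bar z)$ to $\Xi=\{(z,\bar w):z,w\in\Omega\}$. The transformation rule of $h$ gives
\begin{equation}\label{cov}
J_g(z)^{\nu/p}P(gz;gu,\overline{gu})=P(z;u,\bar u)\,J_g(u)^{-\beta/p}\,\overline{J_g(u)}^{\,-\alpha/p}.
\end{equation}
So $\cP_{s,\nu}$ is equivariant when $\cB(S)$ carries the principal series action $f\mapsto J_g^{(d-\beta)/p}\bar J_g^{(d-\alpha)/p}f\circ g$.

We regard the gradients $\bd F$ and $\partial F$ as elements of $V$ and $\bar V$. Let $M$ be the space of functionals
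\[
\mu_f:F\mapsto f(\bd,\partial)F(0),\qquad f\in R.
\]
It is a $\mathfrak g_\C$-module under $(X\mu)(F)=\frac{d}{dt}\big|_0\mu(F_{\exp tX})$, $X\in\mathfrak g$. For $x\in\mathfrak p^+$ and $y\in\mathfrak p^-$ this reads
\[
x\mu=\mu\circ(\partial_x-\bd_{Q(\bar z)x}),\qquad
y\mu=\mu\circ(\bd_y-\partial_{Q(z)y}-\nu\la z,y\ra).
\]
Filter $M$ by order. Then $\gr M=R$, and $x,y$ act on it as multiplication by $\la x,v\ra$ and $\la u,y\ra$. In particular $M$ is generated by $\mathbf 1=\mu_1$. The algebra $\mathfrak k$ acts on $M\cong R$ in the natural way, twisted by the character $\frac\nu p\tr_V$. We omit this twist when naming $K$-types.

Define $\iota:M\to R$ by $\iota\mu=\mu(P(\cdot\,;u,v))$. For $f\in R_{\bm,\bm'}$ put
\[
\{F,f\}=\frac{f(\bd,\partial)(h(z,\bar z)^{-\beta}F)(0)}{(d)_\bm(d)_{\bm'}}.
\]

\begin{lemma}\label{iota}
\textup{(a)} The map $\iota$ intertwines the action on $M$ with the representation $\pi=\pi^{\alpha,\beta}$ on $R$ given by
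\[
\pi(x)=-\partial^u_x+\partial^v_{Q(v)x}+\alpha\la x,v\ra,\qquad
\pi(y)=-\partial^v_y+\partial^u_{Q(u)y}+\beta\la u,y\ra .
\]
The ideal $I$ is stable under $\pi$.

\textup{(b)} For $f\in R_{\bm,\bm'}$ we have $\iota\mu_f=(\beta)_\bm(\alpha)_{\bm'}f+{}$terms of lower degree. The image of $\iota$ is the sum of the $R_{\bm,\bm'}$ with $(\beta)_\bm(\alpha)_{\bm'}\ne0$. If $\alpha,\beta\notin\Lambda$, then $\iota$ is bijective.

\textup{(c)} If $\ell$ is a linear functional on $R$ and $F$ has Taylor series $\ell(P)$ at $0$, then
\[
\{F,f\}=\frac{(\beta)_\bm(\alpha)_{\bm'}}{(d)_\bm(d)_{\bm'}}\,\ell(f),\qquad f\in R_{\bm,\bm'} .
\]
\end{lemma}

\begin{proof}
The rule \eqref{cov} holds with $\bar u$ replaced by an independent variable $v$. Differentiating it gives (a); the ideal is stable because $G$ preserves $S$. By \eqref{FK}, the operator $f(\bd,\partial)$ at $0$ sends $h(z,v)^{-\alpha}h(u,\bar z)^{-\beta}$ to $(\beta)_\bm(\alpha)_{\bm'}f(u,v)$. This gives (b) and (c).
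\end{proof}

\section{Hua operators}

An invariant differential operator on $E_\nu$ is determined by its value at the origin. We therefore state each Hua system as a condition at $0$ on all the translates $F_g$, $g\in\tilde G$.

For a \emph{tube domain} the system is
\begin{equation}\label{HT}
D(\bd,\partial)F_g(0)=2c\,F_g(0)\,\mathrm{Id}.
\end{equation}
This is the equation $\mathcal HF=2cF\,\mathrm{Id}$ of \cite[Theorem 5.2]{KZ2}. For a \emph{type one domain}, $V$ and $\bar V$ are the $r\times(r+b)$ and $(r+b)\times r$ matrices, $b\ge0$. The system is the equation for $\mathcal H^{(1)}$ in \cite[Theorem 8.1]{KZ2}, namely the matrix identity
\begin{equation}\label{HI}
(\bd\partial)F_g(0)=c\,F_g(0)\,1_r .
\end{equation}
There remain the domains of skew matrices of odd order and the exceptional domain of dimension $16$. For these the system is
\begin{equation}\label{H3}
\begin{aligned}
\la\bd,\partial\ra F_g(0)&=rc\,F_g(0),\\
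Q(\partial)\bd F_g(0)&=c\,\partial F_g(0),\\
Q(\bd)\partial F_g(0)&=(c+\nu(p-d))\,\bd F_g(0).
\end{aligned}
\end{equation}
The last two operators are of the kind introduced in \cite{BV,KZ1}.

Let $\cE_{s,\nu}\subset C^\infty(\Omega)$ be the space of solutions. For square matrices either \eqref{HT} or \eqref{HI} may be used in the first theorem.

\begin{theorem}\label{main}
Let $\Omega$ be an irreducible bounded symmetric domain and $s,\nu\in\C$. Then $\cP_{s,\nu}$ maps $\cB(S)$ into $\cE_{s,\nu}$, and the following are equivalent.
\begin{enumerate}
\item $sn/r\notin\Lambda$ and $sn/r+\nu\notin\Lambda$.
\item $\cP_{s,\nu}$ is injective.
\item $\cP_{s,\nu}$ maps $\cB(S)$ onto $\cE_{s,\nu}$.
\item $\cP_{s,\nu}$ is a topological $\tilde G$-isomorphism of $\cB(S)$ onto $\cE_{s,\nu}$.
\end{enumerate}
\end{theorem}

Now let $\Omega$ be of tube type, with Jordan determinant $\Delta$. Then $L^2(S)=\bigoplus H_\bk$, where $\bk=(k_1\ge\dots\ge k_r)\in\mathbb Z^r$ and $H_\bk=\Delta^{-l}\cQ_{\bk+l}$ for large $l$. A series $f=\sum f_\bk$ is a hyperfunction exactly when $\|f_\bk\|_2=O(\rho^{|\bk|})$ for every $\rho>1$, where $|\bk|=\sum|k_j|$. Define partitions $\bk^\pm$ by $k_j^+=\max(k_j,0)$ and $k_j^-=\max(-k_{r+1-j},0)$, and put
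\[
\Gamma_\bk=\frac{(\alpha)_{\bk^+}(\beta)_{\bk^-}}{(d)_{\bk^+}(d)_{\bk^-}} .
\]

\begin{theorem}\label{sing}
Let $\Omega$ be of tube type, with the system \eqref{HT}, and let $s,\nu\in\C$ be arbitrary.

\textup{(a)} The maps $\Gamma_\bk^{-1}\cP_{s,\nu}|_{H_\bk}$ are entire in $(s,\nu)$. They add up to a $K$-equivariant topological isomorphism $\tilde\cP_{s,\nu}:\cB(S)\to\cE_{s,\nu}$.

\textup{(b)} $\cP_{s,\nu}f=0$ if and only if $f_\bk=0$ whenever $\Gamma_\bk\ne0$.

\textup{(c)} The image of $\cP_{s,\nu}$ consists of the $F\in\cE_{s,\nu}$ such that, for all $g\in\tilde G$,
\begin{equation}\label{extra}
\begin{aligned}
\phi(\partial)F_g(0)&=0&&\text{if }\phi\in\bar\cQ_\bm\text{ and }(\alpha)_\bm=0,\\
\phi(\bd)F_g(0)&=0&&\text{if }\phi\in\cQ_\bm\text{ and }(\beta)_\bm=0.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remarks}
(1) For $\nu=0$ the hypothesis of \cite[Theorem 5.2]{KZ2} excludes every $\beta\in d-\frac14\{3,4,5,\dots\}$. Only the points of $\Lambda$ need be excluded; when $a$ is even these are integers.

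(2) For $\nu<0$ that hypothesis, as printed in the first arXiv version, is not sufficient. It admits the disc with $s=0$ and $\nu=-2$, where the kernel $(1-z\bar u)^2$ has finite rank.
\end{remarks}

Each of the three systems contains the first equation of \eqref{H3}, if necessary after taking a trace. This equation says $\mathcal LF=rcF$, where $\mathcal L$ is the invariant Laplacian of $E_\nu$. Solutions are therefore real analytic.

Let $\cJ\subset M$ be the $\mathfrak g_\C$-submodule generated by the functionals which express the system at $g=1$. By analyticity in $g$, \emph{a real analytic function belongs to $\cE_{s,\nu}$ if and only if $\cJ$ annihilates it}. The principal symbols of the elements of $\cJ$ form an ideal $\gr\cJ\subset R$. It contains the ideal $I_0$ generated by the principal symbols of the system.

\section{The necessary condition}

\begin{proposition}\label{nec}
For all $s,\nu$ we have $\iota\cJ\subset I$. Hence $\cP_{s,\nu}\cB(S)\subset\cE_{s,\nu}$.
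\end{proposition}

\begin{proof}
Since $I$ is a submodule, it suffices to treat the generators of $\cJ$. The terms of $P$ of bidegrees $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$ and $(1,2)$ in $(z,\bar z)$ are
\begin{gather*}
\alpha\la z,v\ra,\qquad\beta\la u,\bar z\ra,\qquad\alpha\beta\la z,v\ra\la u,\bar z\ra-\beta\la z,\bar z\ra,\\
\tfrac{\alpha\beta}2\bigl(\alpha\la z,v\ra^2+\la Q(z)v,v\ra\bigr)\la u,\bar z\ra-\alpha\beta\la z,\bar z\ra\la z,v\ra,\\
\tfrac{\alpha\beta}2\bigl(\beta\la u,\bar z\ra^2+\la u,Q(\bar z)u\ra\bigr)\la z,v\ra-\beta^2\la z,\bar z\ra\la u,\bar z\ra .
\end{gather*}
So $\iota$ sends the second order functionals in \eqref{HT}, \eqref{HI} and \eqref{H3} to
\begin{equation}\label{second}
\alpha\beta(D(u,v)-2),\qquad\alpha\beta(uv-1_r),\qquad\alpha\beta(\la u,v\ra-r)
\end{equation}
respectively. These vanish on $S$.

For the third order equations it is enough, by $K$-equivariance, to take $(u,v)=(e,\bar e)$. The operator $Q(\partial)\bd$ sends
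\[
\tfrac12\la z,v\ra^2\la u,\bar z\ra,\qquad\la z,\bar z\ra\la z,v\ra,\qquad\tfrac12\la Q(z)v,v\ra\la u,\bar z\ra
\]
to $\bar e$, $p\bar e$ and $(p-d)\bar e$. The last value is the sum of the squares of an orthonormal basis of the Euclidean Jordan algebra in $\bar V_2$. Hence $Q(\partial)\bd P(0)=\alpha\beta(\alpha-d)\bar e=c\,\partial P(0)$. In the same way
\[
Q(\bd)\partial P(0)=\bigl(\alpha(\beta+p-d)-\beta p\bigr)\beta e=(c+\nu(p-d))\,\bd P(0).\qedhere
\]
\end{proof}

\begin{proposition}\label{fail}
If $\alpha\in\Lambda$ or $\beta\in\Lambda$, then $\cP_{s,\nu}$ is neither injective nor onto $\cE_{s,\nu}$.
\end{proposition}

\begin{proof}
Suppose $(\beta)_\bm=0$ and take $0\ne\phi\in\cQ_\bm$. As a function of $u$, $h(u,\bar z)^{-\beta}$ has no component in $\cQ_{\bm'}$ for $\bm'\supset\bm$. By \eqref{Up}, $h(u,\bar z)^{-\bar\alpha}\phi(u)$ has only such components. The two functions are orthogonal in $L^2(S)$, that is, $\cP_{s,\nu}\bar\phi=0$. If $(\alpha)_\bm=0$, then likewise $\cP_{s,\nu}\phi=0$.

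Let $H$ be a $K$-isotypic component of $L^2(S)$ on which $\cP_{s,\nu}$ is not injective, and let $f_1,\dots,f_k$ be a basis of $H$. The functions $F_i(t)=\cP_{s+t,\nu}f_i$ are holomorphic in $t$. By Lemma \ref{iota}(b) they are independent for small $t\ne0$. Choose points $z_j$ with $\det(F_i(t)(z_j))\not\equiv0$.

If $\sum c_iF_i(0)=0$ and $c_l\neq0$, replace $F_l(t)$ by $t^{-1}\sum c_iF_i(t)$. This lowers the order of vanishing of the determinant at $t=0$. After finitely many steps the $F_i(0)$ are independent. By continuity they lie in $\cE_{s,\nu}$ and have the $K$-type of $H$. But the part of the image which has this type is $\cP_{s,\nu}H$, of dimension less than $k$.
\end{proof}

\section{The sufficiency condition}

The algebraic half of the argument is the following statement, proved in \S\S7--10.

\begin{proposition}\label{alg}
If $\alpha,\beta\notin\Lambda$, then $\iota\cJ=I$.
\end{proposition}

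For the analytic half we use Zerner's theorem \cite[Theorem 9.4.7]{Ho}: a holomorphic solution of a linear differential equation with holomorphic coefficients extends across any point at which the boundary of its domain is $C^1$ and non-characteristic.

\begin{proposition}\label{crown}
For all $s,\nu$, every solution of $\mathcal LF=rcF$ on $\Omega$ extends holomorphically to $\Xi$.
\end{proposition}

\begin{proof}
Up to constants $\mathcal L$ is the Casimir operator, so its coefficients are polynomials in $(z,\bar w)$. Its principal symbol is $G$-invariant on $\Xi$, and at the points $(0,\bar w)$ it is the pairing $\la\cdot,\cdot\ra$. Put
\[
\psi(z,\bar w)=\log\frac{|h(z,\bar w)|^2}{h(z,\bar z)h(w,\bar w)},\qquad\chi(z)=-\log h(z,\bar z).
\]
The function $\psi$ is $G$-invariant, and $\psi(0,\bar w)=-\sum\log(1-t_j^2)$ for $w=\sum t_je_j$. So it increases from $0$ to $\infty$, with positive derivative, as $w$ runs along a geodesic ray from $z$. In the invariant metric $|\partial\chi|^2\le r$.

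Call an open subset of $\Xi$ \emph{starlike} if with $(z,\bar w)$ it contains $(z,\bar w')$ for all $w'$ on the geodesic segment $[z,w]$. Extensions of $F$ to two starlike sets agree on the intersection, since each component of it meets the diagonal. So there is a largest starlike set $U$ to which $F$ extends.

The solutions form a Fr\'echet space of real analytic functions. By Baire's theorem their Taylor series at $0$ converge on a common neighbourhood of $(0,0)$. Applying this to all $F_g$, and using the convexity of geodesic balls, we get $U\supset\{\psi<2\eta\}$ for some $\eta>0$.

Fix $T>0$ and a small $\varepsilon>0$. Consider the starlike sets
\[
U_\tau=\{\psi<\eta+\tau e^{-\varepsilon\chi(z)}\},\qquad0\le\tau\le T.
\]
At a boundary point the conormal is $\partial\psi+\varepsilon'\partial\chi$, with $0\le\varepsilon'\le\varepsilon T$. Move the point by $G$ to $(0,\sum t_j\bar e_j)$ with $t_j\ge0$. Since $\psi\geq\eta$ there, $t=\max t_j$ is at least some $t_0(\eta)>0$. The symbol of $\mathcal L$ on the conormal is
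\[
\sum_j\frac{t_j}{1-t_j^2}(-t_j+\varepsilon'\xi_j),\qquad\text{where }\sum|\xi_j|^2\le r .
\]
Its modulus is at least $t(t-\varepsilon Tr)/(1-t^2)$, which is positive if $\varepsilon<t_0/(Tr)$.

Suppose $U_\tau\subset U$. By Zerner's theorem $F$ extends across each point of $\partial U_\tau$. This hypersurface is transversal to the rays, so the enlarged set may be taken starlike. Hence $\overline{U_\tau}\subset U$. As $\overline{U_T}\setminus\{\psi<2\eta\}$ is compact, the set of $\tau\in[0,T]$ with $U_\tau\subset U$ is open. It is also closed and contains $0$. Thus $U_T\subset U$. Letting $\varepsilon\to0$ and then $T\to\infty$ gives $U=\Xi$.
\end{proof}

Let $F\in\cE_{s,\nu}$. Then $\Phi=h^{-\beta}F$ is holomorphic on $\Xi$. If $f\in R_{\bm,\bm'}$ and $\Phi_j$ is the homogeneous part of $\Phi$ of degree $j=|\bm|+|\bm'|$, the reproducing property of $(d)_\bm K_\bm$ gives
\[
\{F,f\}=\iint_{S\times S}\Phi_j(z,\bar w)f(w,\bar z)\,dz\,dw .
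\]
By Cauchy's estimates, for every $\rho>1$,
\begin{equation}\label{est}
|\{F,f\}|\le C_\rho\,\rho^{|\bm|+|\bm'|}\,\|f\|_{L^2(S\times S)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{nec} and \ref{fail} it remains to show that (1) implies (4). Assume (1). Then $\iota$ is bijective. If $\cP_{s,\nu}f=0$, the hyperfunction $f$ annihilates $\iota M=R$, and so $f=0$.

Let $F\in\cE_{s,\nu}$, and define a functional $\ell$ on $R$ by $\ell(\iota\mu)=\mu(F)$. Then $F$ has Taylor series $\ell(P)$, and $\ell(I)=0$ by Proposition \ref{alg}. By Lemma \ref{iota}(c) and the polynomial bounds on $(d)_\bm/(\alpha)_\bm$ and $(d)_\bm/(\beta)_\bm$, the estimate \eqref{est} holds with $\ell(f)$ in place of $\{F,f\}$. For an arbitrary $f\in R$, the component in $R_{\bm,\bm'}$ has norm at most $\rho^{-|\bm|-|\bm'|}\sup_{\rho\Xi}|f|$. Summing, we see that $\ell$ extends continuously to $\mathcal O(\rho\Xi)$ for every $\rho>1$.

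This extension vanishes on $I\cdot\mathcal O(\rho\Xi)$. By Lemma \ref{ideal} and Cartan's Theorem B on the convex domain $\rho\Xi$, the quotient by this ideal is the Fr\'echet space $\mathcal O(Y\cap\rho\Xi)$. So $\ell$ is a continuous functional on each of these spaces.

If $(u,v)\in Y$ lies in the closure of $\Xi$, then $|u|^2,|v|^2\le r=\la u,v\ra$. This forces $v=\bar u$ and $u\in S$. The sets $Y\cap\rho\Xi$ therefore form a basis of neighbourhoods of $S$ in $Y$, and $\ell$ is a hyperfunction on $S$. Its Poisson transform has the same Taylor series as $F$, so it equals $F$. The open mapping theorem completes the proof.
\end{proof}

\section{Tube domains}

Here $I_0$ is generated by the entries of $D(u,v)$. Let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots, ordered so that $\bar\cQ_\bm$ has highest weight $\sum m_j\gamma_j$. Since $\Omega$ is of tube type, $\cQ_\bm$ has highest weight $-\sum m_j\gamma_{r+1-j}$. Let $C_\bk$ be the Cartan component of $R_{\bk^-,\bk^+}$. Its highest weight is $\sum k_j\gamma_j$, and it restricts isomorphically onto $\bar H_\bk$.

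\begin{lemma}\label{tube}
$R=I_0+\sum_\bk C_\bk$.
\end{lemma}

\begin{proof}
Take dual bases $(X_i)$ and $(X^i)$ of $\mathfrak k_\C$ for the invariant form $(X,D(x,y))=\la Xx,y\ra$. Let $\mathcal C=\sum X_i\otimes X^i$ act on $R_{\bm,\bm'}=\cQ_\bm\otimes\bar\cQ_{\bm'}$. With coefficients written to the left of the derivatives,
\[
\mathcal Cf=-\la D(\partial_v,v)u,\partial_u\ra f=-\la D(u,v)\partial_v,\partial_u\ra f\in I_0 .
\]
Let $\lambda,\lambda'$ be the highest weights of the two factors, and let $\rho_c$ be the half sum of the positive compact roots. On a constituent with highest weight $\lambda''$ the operator $\mathcal C$ is the scalar
\[
\tfrac12\bigl(|\lambda''+\rho_c|^2-|\lambda+\lambda'+\rho_c|^2\bigr)-|\gamma_1|^2\sum_jm'_jm_{r+1-j}.
\]
Both terms are $\le0$. The first vanishes only on the Cartan component, and the second only if $(\bm,\bm')=(\bk^-,\bk^+)$ for some $\bk$. Every constituent other than the $C_\bk$ thus lies in the image of $\mathcal C$.
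\end{proof}

Consequently each $K$-type occurs in $M/\cJ$ at most as often as in $\C[S]$. If $\alpha,\beta\notin\Lambda$, the map $M/\cJ\to\C[S]$ induced by $\iota$ is onto, and hence bijective. This proves Proposition \ref{alg} for the system \eqref{HT}.

\section{Type one domains}

We prove Proposition \ref{alg} for the system \eqref{HI}. Here $Q(u)v=uvu$ and $\la u,v\ra=\tr uv$. By Lemma \ref{ideal} the entries of $1-uv$ generate $I$. So $I$ is spanned by the products $\phi(u)(1-uv)\psi(v)$, where $\phi$ is a row and $\psi$ a column of homogeneous polynomials. By \eqref{second}, such a product lies in $\iota\cJ$ when $\phi$ and $\psi$ are constant. Lemma \ref{iota}(a) gives
\begin{gather*}
\pi(y)\bigl(\phi(1-uv)\psi\bigr)=(\pi_1(y)\phi)(1-uv)\psi-\phi(1-uv)\partial_y\psi,\\
\pi_1(y)\phi=\partial_{uyu}\phi+\beta\tr(uy)\phi+\phi\,uy .
\end{gather*}
There is a symmetric formula for $\pi(x)$, with $\alpha$ in place of $\beta$. By induction on $\deg\phi+\deg\psi$, it suffices to show that the operators $\pi_1(y)$ generate all rows from the constant ones.

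Consider the domain of $r\times(r+b+1)$ matrices $(u,\xi)$, where $\xi$ is the last column. It has the same set $\Lambda$. By Lemma \ref{iota} its commuting operators $\pi(y')$ generate from $1$ all polynomials in $(u,\xi)$. If $y'$ is supported in the last row, $\pi(y')$ raises the degree in $\xi$ by one. If $y'$ consists of $y$ and a zero last row, it preserves that degree and sends $\phi(u)\xi$ to $(\pi_1(y)\phi)(u)\xi$. The polynomials of degree one in $\xi$ are therefore generated from the linear forms in $\xi$ by operators of the second kind. This is the required statement.

\section{Type two domains of odd order}

Let $V$ be the space of skew $q\times q$ matrices, $q=2r+1\ge5$. Then $d=q$, and $\Lambda$ is the set of integers $\le2r-2$. Assume $\alpha,\beta\notin\Lambda$, and let $Z$ be the kernel of the surjection $N=M/\cJ\to\C[S]$. We must show that $Z=0$.

Let $A^{ij}=-A^{ji}$ be the standard basis of $\mathfrak p^+$, let $-B_{ij}$ be the dual basis of $\mathfrak p^-$, and let $E^i_j$ be the standard basis of $\mathfrak k_\C=\mathfrak{gl}_q$. Then $E^i_j\mathbf 1=\frac\nu2\delta^i_j\mathbf 1$ and
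\begin{equation}\label{comm}
[B_{ij},A^{lm}]=\delta^l_iE^m_j-\delta^l_jE^m_i-\delta^m_iE^l_j+\delta^m_jE^l_i .
\end{equation}
Repeated indices are summed.

For partitions $\kappa,\kappa'$ let $W(\kappa;\kappa')$ be the traceless part of $\mathbb S_\kappa\C^q\otimes(\mathbb S_{\kappa'}\C^q)^*$. It is irreducible, with highest weight $(\kappa_1,\kappa_2,\dots,-\kappa'_2,-\kappa'_1)$, if the lengths satisfy $l(\kappa)+l(\kappa')\le q$. Otherwise it is zero \cite{Koi}. We use anticommuting variables $\theta_i$ and $\eta^i$ to write skew tensors.

\begin{lemma}\label{types}
\textup{(a)} $Z$ does not contain $W(\kappa;\kappa')$ if $l(\kappa)\le1$ or $l(\kappa')\le1$. Nor does it contain $W(1^j;(2,1))$ for any $j$, or $W(1^{q-3};1^2)$.

\textup{(b)} If $Z$ does not contain $W(1^2;1^2)$, then $Z=0$.
\end{lemma}

\begin{proof}
In $R=\gr M$ regard $A$ and $B$ as matrices of commuting variables. Then $I_0$ is generated by $\tr AB$ and the entries of $ABA$ and $BAB$. Every mixed tensor is a sum of traceless tensors multiplied by Kronecker symbols. So every polynomial is a sum of traceless tensors paired with contractions of $A^{\otimes i}\otimes B^{\otimes j}$. Modulo $I_0$, such a contraction is zero or a tensor product of factors $A$, $B$ and $AB$. By Cauchy's formula, applied to the factors $AB$, the multiplicity of $W(\kappa;\kappa')$ in $R/I_0$ is at most
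\begin{equation}\label{mult}
\sum_\xi n_{\kappa\xi}\,n_{\kappa'\xi},\qquad n_{\kappa\xi}=\bigl[\mathrm{Sym}(\wedge^2\C^q)\otimes\mathbb S_\xi\C^q:\mathbb S_\kappa\C^q\bigr].
\end{equation}
The terms with $l(\xi)\ge2$ lie in the ideal $I_1$ generated by $I_0$ and the $2\times2$ minors of $AB$.

The module $\mathrm{Sym}(\wedge^2\C^q)$ contains once each partition with even columns, and nothing else. By Pieri's rule, the terms with $l(\xi)\le1$ contribute $1$ if $\kappa$ and $\kappa'$ have equally many odd columns, and $0$ otherwise. As $q$ is odd, this condition says that the highest weight has alternating sum zero. Every such dominant weight has the form
\[
(m'_1,m'_1,\dots,m'_r,m'_r,0)-(0,m_r,m_r,\dots,m_1,m_1).
\]
It belongs to the Cartan component of $R_{\bm,\bm'}$, and so occurs in $\C[S]$. On the other hand $1-uv$ has rank one on $S$, whence $I_1\subset\gr I$. Thus $\C[S]\cong R/I_1$ as $K$-modules, and the multiplicities in $Z$ are bounded by the terms of \eqref{mult} with $l(\xi)\ge2$.

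Now $n_{\kappa\xi}\ne0$ requires that $\xi\subset\kappa$ and that $|\kappa|-|\xi|$ be even. This proves (a), except for the type $W(1^{q-3};1^2)$. For that type the only term is $\xi=1^2$, and it is the traceless part of $\mathsf x^{r-2}\mathsf z^2$, where
\[
\mathsf x=\tfrac12A^{ij}\theta_i\theta_j,\qquad\mathsf y=\tfrac12B_{ij}\eta^i\eta^j,\qquad\mathsf z=(AB)^i_j\theta_i\eta^j.
\]
Contracting $\mathsf x^r\mathsf y^2$ twice gives $\pm2r(r-1)\mathsf x^{r-2}\mathsf z^2$ modulo $I_0$. The coefficients of $\mathsf x^r\mathsf y^2$ span a copy of $\wedge^{q-1}\C^q\otimes(\wedge^4\C^q)^*$. The highest weights in this module are $(1^{q-4},0,0,0,-1)$ and $(1^{q-5},0^5)$. So the term in question vanishes in $R/I_0$, and (a) follows.

Under the hypothesis of (b), the type $W(1^2;1^2)$ occurs exactly once in $R/\gr\cJ$. It does occur in degree two, because the Cartan component of $V\otimes\bar V$ does not vanish on $S$. So the traceless part of the minors, which has degree four, lies in $\gr\cJ$. Their traces lie in $I_0$. Hence $I_1\subset\gr\cJ$, and $Z=0$.
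\end{proof}

Suppose then that $w^{ij}_{lm}\in Z$ is a nonzero traceless tensor of type $W(1^2;1^2)$. Lemma \ref{types}(a) gives
\begin{equation}\label{contr}
A^{tl}w^{ij}_{lm}=0,\qquad B_{tj}w^{ij}_{lm}=0 .
\end{equation}
Put $\partial^i=\partial/\partial\theta_i$ and
\[
w_{lm}=\tfrac12w^{ij}_{lm}\theta_i\theta_j,\quad\sA=\tfrac12A^{ij}\theta_i\theta_j,\quad\sa^i=A^{ij}\theta_j,\quad\sB=\tfrac12B_{ij}\partial^j\partial^i .
\]
For even $k\ge2$ let $\omega=\omega^{(k)}=\sA^{k/2-1}w$, which has degree $k$ in $\theta$. By \eqref{contr} we have $A^{ti}\omega_{im}=0$ and $\partial^i\omega_{im}=0$. So $\omega$ is of type $W(1^k;1^2)$ or is zero, and Lemma \ref{types}(a) gives
\begin{equation}\label{top}
\omega^{(q-3)}=0.
\end{equation}
We shall descend from this to $w=0$.

The action of $\mathfrak k_\C$ is
\[
E^i_j\omega_{lm}=(\theta_j\partial^i+\tfrac\nu2\delta^i_j)\omega_{lm}-\delta^i_l\omega_{jm}-\delta^i_m\omega_{lj}.
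\]
It follows that
\[
E^i_j\partial^j\omega=(q-k+1+\tfrac\nu2)\partial^i\omega,\qquad E^i_l\omega_{im}=(1-q+\tfrac\nu2)\omega_{lm}.
\]
By \eqref{comm},
\[
[B_{lj},\sa^i]=\delta^i_l\theta_tE^t_j-\delta^i_j\theta_tE^t_l-\theta_lE^i_j+\theta_jE^i_l,
\]
and therefore
\begin{equation}\label{key}
[B_{lj},\sa^i]\,\partial^j\omega_{im}=k(2-k+\nu)\,\omega_{lm}.
\end{equation}
For $k=2$ the left side vanishes by \eqref{contr}. \emph{Hence $\nu=0$.}

\begin{lemma}\label{chain}
For even $k$ with $2\le k\le q-5$,
\[
\sB\,\omega^{(k+2)}=-\tfrac k4(q-k+1)(\beta-k-2)(\beta-q+k+2)\,\omega^{(k)} .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. We may assume that $\sB\omega$ is a multiple of $\omega^{(k-2)}$; for $k=2$ it is zero by \eqref{contr}. Put $T_{i;lm}=B_{ij}\partial^j\omega_{lm}$. Leibniz's rule gives
\[
\sB\sA\omega=\tfrac12B_{ij}A^{ij}\omega-\sa^iT_i-[B_{ij},\sa^i]\partial^j\omega+\tfrac12[B_{ij},\sA]\partial^j\partial^i\omega+\sA\sB\omega .
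\]

The Casimir element is $E^i_jE^j_i+(q-1)E^i_i-B_{ij}A^{ij}$. By the first equation of \eqref{H3} it acts on $\mathbf 1$, and hence on $N$, by $(q-1)c$. On $\omega$ we have $E^i_jE^j_i=k(q-k+1)+2(q-1)$ and $E^i_i=k-2$. Thus
\[
B_{ij}A^{ij}\omega=\bigl(k(2q-k)-(q-1)c\bigr)\omega .
\]
From $[B_{ij},\sa^i]=(q-2)\theta_tE^t_j+\theta_jE^i_i$ and $[B_{ij},\sA]=\theta_i\theta_tE^t_j-\theta_j\theta_tE^t_i$ we get
\begin{align*}
[B_{ij},\sa^i]\partial^j\omega&=k\bigl((q-2)(q-k+1)+k-2\bigr)\omega,\\
\tfrac12[B_{ij},\sA]\partial^j\partial^i\omega&=k(k-1)(q-k+1)\omega .
\end{align*}

To find $\sa^iT_i$, put $\zeta=-2\sB\omega/(q-k+3)$ and consider
\[
T_{i;lm}+T_{l;im}-\theta_i\zeta_{lm}-\theta_l\zeta_{im}.
\]
Since $\partial^iT_i=-2\sB\omega$, this tensor is traceless. It is symmetric in $i,l$, and its symmetrization in $i,l,m$ is zero. So it is of type $W(1^{k-1};(2,1))$, and it vanishes by Lemma \ref{types}(a). Multiply it by $\sa^i$. Using $\sa^i\theta_i=-2\sA$, the relations $A^{ti}\omega_{im}=A^{ti}\zeta_{im}=0$ and \eqref{key}, we obtain
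\[
\sa^iT_i=\frac4{q-k+3}\,\sA\sB\omega-k(k-2)\omega .
\]

Collecting the terms,
\[
\sB\sA\omega=\frac{q-k-1}{q-k+3}\,\sA\sB\omega+\Bigl(\frac{k(2q-k)-(q-1)c}2-k(q-k+1)(q-k-1)\Bigr)\omega .
\]
By induction $\sA\sB\omega=-\frac{k-2}4(q-k+3)\bigl(c+k(q-k)\bigr)\omega$. Substitution gives
\[
\sB\sA\omega=-\tfrac k4(q-k+1)\bigl(c+(k+2)(q-k-2)\bigr)\omega .
\]
Since $c=\beta(\beta-q)$, this is the assertion.
\end{proof}

For the values of $k$ in the lemma, $k+2$ and $q-k-2$ are integers $\le2r-2$. They lie in $\Lambda$, so none of the coefficients vanishes. Now \eqref{top} gives $w=0$, a contradiction. By Lemma \ref{types}(b) we have $Z=0$, which proves Proposition \ref{alg} in this case.

\section{The exceptional domain of dimension sixteen}

Here $r=2$ and $[\mathfrak k_\C,\mathfrak k_\C]=\mathfrak{so}_{10}$. The modules $\cQ_{(1,0)}$, $\cQ_{(1,1)}$ and $\cQ_{(2,0)}$ have dimensions $16$, $10$ and $126$. Assume $\alpha,\beta\notin\Lambda$.

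Let $\cF$ be the sum of the $R_{\bm,\bm'}$ with $m_1,m'_1\le1$. By Lemma \ref{iota}, $\cF$ and $\cF'=\cF\cap I$ are stable under $\pi^{-1,-1}$. The space $\cF'$ contains $t=\la u,v\ra-2$ and
\[
\pi^{-1,-1}(y)t=\la Q(u)v-u-tu,\,y\ra .
\]
So $I=\cF'R$ by Lemma \ref{ideal}.

We claim that $\cF'\subset\iota\cJ$. We use the decompositions \cite{Sl}
\begin{align*}
16\otimes\overline{16}&=1+45+210,&10\otimes\overline{16}&=16+144,\\
10\otimes10&=1+45+54,&10\otimes126&=210+1050 .
\end{align*}
They show that $\cF$ consists of nine Cartan components, the $45$ in degree two, and five further pieces. These are the $1$ in degree two, the $16$ and $\overline{16}$ in degree three, and the $1$ and $45$ in degree four.

The five pieces lie in $I_0$. The first is spanned by $\la u,v\ra$. The next two are spanned by the components of $\phi=Q(u)v-\la u,v\ra u$ and of its conjugate. For the last two, consider the polynomials
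\[
\la X\phi,v\ra\in I_0,\qquad X\in\mathfrak k_\C.
\]
They lie in $10\otimes(10+126)$ and have types $1$ and $45$, so they lie in $10\otimes10$. On $S$ they equal $-\la Xu,\bar u\ra$. Both types are nonzero there, because $D(u,\bar u)$ has nonzero trace and is not scalar.

By Lemma \ref{iota}(b), each of the five pieces is congruent modulo $\iota\cJ$ to polynomials of lower degree and of the same $K$-type. These have degree at most two and belong to $\cF$. Thus $\cF\subset\cF_0+\iota\cJ$, where $\cF_0$ is the sum of the other ten pieces. The ten are pairwise inequivalent under $K$, and none of them vanishes on $S$. So $\cF_0\cap I=0$, and the claim follows.

Finally, for $X\in\mathfrak g_\C$,
\[
\pi^{\alpha,\beta}(X)(f_1f_2)=(\pi^{-1,-1}(X)f_1)f_2+f_1\,\pi^{\alpha+1,\beta+1}(X)f_2 .
\]
Hence the set of $f_2\in R$ with $\cF'f_2\subset\iota\cJ$ is stable under $\pi^{\alpha+1,\beta+1}$, and it contains $1$. Since $\alpha+1,\beta+1\notin\Lambda$, this set is all of $R$ by Lemma \ref{iota}. Thus $I=\cF'R\subset\iota\cJ$.

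By the classification of irreducible domains, this completes the proof of Proposition \ref{alg} and of Theorem \ref{main}.

\section{Singular parameters}

\begin{proof}[Proof of Theorem \ref{sing}]
Let $f\in H_\bk$, $\phi\in\cQ_\bm$ and $\psi\in\cQ_{\bm'}$, and suppose that $\int_S\phi\bar\psi f\ne0$. Then $\phi\,\Delta^lf$ is not orthogonal to $\Delta^l\psi$, so \eqref{Up} gives $\bm'\supset\bk^+$. By conjugation, $\bm\supset\bk^-$. In view of \eqref{FK}, each Taylor coefficient of $\Gamma_\bk^{-1}\cP_{s,\nu}f$ is therefore a polynomial in $(\alpha,\beta)$.

Choose circles centred at $\alpha$ and $\beta$ which avoid $\Lambda$. On their product the $\Gamma_\bk^{-1}$ have uniform polynomial growth in $\bk$. For $f\in\cB(S)$ define $\tilde\cP_{s,\nu}f$ as the mean, over this torus of parameters, of the Poisson transforms of $\sum\Gamma_\bk^{-1}f_\bk$. This is a continuous $K$-equivariant map $\cB(S)\to\mathcal O(\Xi)$. On $H_\bk$, by the mean value property, it is the entire continuation of $\Gamma_\bk^{-1}\cP_{s,\nu}$.

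The space $\cJ$ is spanned by functionals which depend polynomially on the parameters. So $\tilde\cP_{s,\nu}$ takes its values in $\cE_{s,\nu}$. By continuation from the nonsingular parameters and Lemma \ref{iota}(c),
\begin{equation}\label{ren}
\cP_{s,\nu}f=\tilde\cP_{s,\nu}\Bigl(\sum\Gamma_\bk f_\bk\Bigr),\qquad
\{\tilde\cP_{s,\nu}f,\phi\}=\int_S\phi f_\bk\quad(\phi\in C_\bk).
\end{equation}
In particular $\tilde\cP_{s,\nu}$ is injective.

Let $F\in\cE_{s,\nu}$. Define $f_\bk\in H_\bk$ by $\int_S\phi f_\bk=\{F,\phi\}$ for all $\phi\in C_\bk$. The highest weight vector $\phi_\bk$ of $C_\bk$ is a product of two conical polynomials. Its modulus is at most $1$ on $S\times S$, and $\phi_\bk(e,\bar e)=1$. Hence $\|\phi_\bk\|^2_{L^2(S)}\ge1/\dim H_\bk$. Apply \eqref{est} to the $K$-translates of $\phi_\bk$. Schur orthogonality then gives
\[
\|f_\bk\|_2\le C_\rho\,\rho^{|\bk|}\dim H_\bk\qquad\text{for every }\rho>1.
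\]
So $f=\sum f_\bk$ is a hyperfunction.

The difference $F-\tilde\cP_{s,\nu}f$ is annihilated by $\cJ$ and by all the functionals $\{\cdot,\phi\}$, $\phi\in C_\bk$. These span $M$ by Lemma \ref{tube}, so the difference is zero. Together with the open mapping theorem this proves (a). Part (b) follows from \eqref{ren}.

Poisson integrals satisfy \eqref{extra}, since $\iota$ sends those functionals to $0$ by \eqref{FK}. Conversely, suppose that $F=\tilde\cP_{s,\nu}f$ satisfies \eqref{extra}. Then $F$ is annihilated by the submodule $\cJ'$ generated by $\cJ$ and the functionals in \eqref{extra}. If $\Gamma_\bk=0$, then $C_\bk\subset\gr\cJ'$. By Lemma \ref{tube} the type of $C_\bk$ does not occur in $M/\cJ'$, and \eqref{ren} gives $f_\bk=0$.

The nonzero $\Gamma_\bk$ have reciprocals of polynomial growth. So $\sum_{\Gamma_\bk\ne0}\Gamma_\bk^{-1}f_\bk$ is a hyperfunction, and by \eqref{ren} its Poisson transform is $F$. This proves (c).
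\end{proof}

\end{document}
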